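\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{noname}[theorem]{\hspace*{-1ex}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{C_H}}
\newcommand{\RH}{\mathcal{R_H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\coH}{\mathrm{co}\mathcal{H}}
\newcommand{\ot}{\otimes}
\newcommand{\sqC}{\,\square_{\mathcal{C_H}}}
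\newcommand{\sqH}{\,\square_{\mathcal{H}}}
\newcommand{\lv}[1]{_{\langle #1\rangle}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sG}{\mathsf{G}}

\begin{document}

\title[Coactions on Hochschild homology and Galois descent]
{Coactions on Hochschild Homology over Arbitrary Hopf Algebras and Galois Descent in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40; Secondary 16T05, 19D55}
\keywords{Hopf-Galois extensions, Hochschild homology, cyclic homology, descent}

\begin{abstract}
Let $\cH$ be any Hopf algebra over a field $\K$ and let $\cB\subseteq\cA$ be an $\cH$-Galois extension with $\Tor^{\cB}_n(\cA,\cA)=0$ for $n>0$. For a Hopf bimodule $M$ and an injective comodule $V$ over $\CH=\cH/[\cH,\cH]$ we construct a spectral sequence
\[
\Tor_p^{\cH}(\K,\HH_q(\cB,M))\sqC V\Longrightarrow \HH_{p+q}(\cA,M)\sqC V,
\]
and we show that the condition on the extension cannot be omitted. Makhlouf and \c{S}tefan reached the same abutment for faithfully flat extensions, under three assumptions on $\cH$. We determine exactly when the second page can be written in their form. For centrally Galois extensions over a geometrically reduced commutative Hopf algebra, we prove that the spectral sequence degenerates and we compute the comodule $\HH_*(\cA,M)$. In the last part we show that Hochschild homology and cyclic homology descend along all centrally $\cH$-Galois extensions if and only if $\Tor_n^{\cH}(\K,\K)=0$ for $n>0$. In particular, over a field, Lorenz's isomorphism $\HC_*(\cA^G)\cong\HC_*(\cA)^G$ holds even when the characteristic divides the order of $G$.
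\end{abstract}

\maketitle

\section*{Introduction}

Hopf-Galois extensions, as defined by Kreimer and Takeuchi \cite{KT}, include strongly graded algebras, Galois actions of finite groups and coordinate rings of principal bundles. Let $\cB\subseteq\cA$ be such an extension, over a Hopf algebra $\cH$ with antipode $S$. If $\cA$ is flat over $\cB$, then \c{S}tefan \cite{St1} associates to every $\cA$-bimodule $M$ a spectral sequence of vector spaces
\begin{equation}\label{eq:St}
\Tor_p^{\cH}(\K,\HH_q(\cB,M))\Longrightarrow\HH_{p+q}(\cA,M).
\end{equation}
When $M$ is a Hopf bimodule, the abutment is a comodule over $\CH:=\cH/[\cH,\cH]$, see \cite{St2}. For a group algebra this coaction is the decomposition along conjugacy classes studied in \cite{Lo1}. For the dual of a group algebra it is the action of the Galois group. In general, one isolates a part of $\HH_*(\cA,M)$ by taking its cotensor product with an injective left $\CH$-comodule $V$.

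The cocommutative case was treated in \cite{St2}. The most general result known to us is due to Makhlouf and \c{S}tefan \cite[Theorem 2.23]{MS}. Let $\RH$ be the algebra of cocommutative elements of $\cH$. They obtain a spectral sequence
\begin{equation}\label{eq:MS}
\Tor_p^{\RH}(\K,\HH_q(\cB,M\sqC V))\Longrightarrow\HH_{p+q}(\cA,M)\sqC V,
\end{equation}
assuming that the extension is faithfully flat, that $S^2=\Id$, and that
\begin{equation}\label{eq:cond}
\RH^+\cH=\cH^+,\qquad \Tor_n^{\RH}(\K,\cH)=0\quad\text{for all } n>0.
\end{equation}
Here $(-)^+$ denotes the kernel of the counit. More recent work has reproved \eqref{eq:St} by means of double complexes \cite{LRW} and has shown that its cohomological version is multiplicative \cite{LNZZ}. Those results concern cup products rather than coactions.

The assumptions on $\cH$ are restrictive. The condition $S^2=\Id$ excludes the standard quantum groups. We shall also see that the coordinate ring of an algebraic group satisfies \eqref{eq:cond} only if the identity component is central (Proposition \ref{pr:group}). Thus \cite{MS} does not cover, for instance, principal $\mathrm{GL}_n$-bundles with $n\geq 2$.

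Our main result, Theorem \ref{te:main}, makes no assumption on $\cH$, not even that $S$ is bijective. It replaces faithful flatness by the condition
\begin{equation}\label{eq:TI}
\Tor_n^{\cB}(\cA,\cA)=0\quad\text{for all } n>0,
\end{equation}
which is weaker than flatness on one side. We construct a spectral sequence of $\CH$-comodules of the form \eqref{eq:St}, and hence a spectral sequence
\begin{equation}\label{eq:new}
\Tor_p^{\cH}(\K,\HH_q(\cB,M))\sqC V\Longrightarrow\HH_{p+q}(\cA,M)\sqC V.
\end{equation}
Example \ref{ex:nonflat} shows that this fails for some Galois extensions not satisfying \eqref{eq:TI}. However, if $\HH_*(\cB,M)$ is replaced by equivariant Hochschild homology, then the result holds for every comodule algebra (Proposition \ref{pr:general}).

One may ask whether \eqref{eq:MS} itself holds for all Hopf algebras. Theorem \ref{te:criterion} settles this question. With a definition of $\RH$ adapted to an arbitrary antipode, \eqref{eq:MS} exists for all extensions satisfying \eqref{eq:TI} if and only if \eqref{eq:cond} holds, and it is then a special case of \eqref{eq:new}. Neither condition in \eqref{eq:cond} implies the other. Moreover, for $\cH=\cO(\mathrm{SL}_2)$ the $\RH$-modules $\HH_*(\cB,M\sqC V)$ do not even determine whether $\HH_*(\cA,M)\sqC V$ vanishes. So the second page has to be changed in order to cover all Hopf algebras.

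The construction uses an equivariant Hochschild complex. Complexes of this kind are familiar for actions of groups \cite{BG} and of Hopf algebras \cite{AK,Vo}, and their relation to the anti-Yetter-Drinfeld modules of \cite{HKRS,JS} appears in \cite{Vo}. The way we put a coaction on the bar complex is close to Bichon's free Yetter-Drinfeld resolutions \cite{Bi}.

In the last section $\cH$ is commutative and the extension is centrally Galois, that is, a central subalgebra $\cZ$ of $\cA$ is already a faithfully flat $\cH$-Galois extension of its coinvariants. Let $\cH$ be geometrically reduced, which is automatic in characteristic zero, and put $\fm:=\cH^+/(\cH^+)^2$. In Theorem \ref{te:split} we prove that
\[
\HH_n(\cA,M)\cong\textstyle\bigoplus_{p+q=n}\Lambda^p\fm\ot\HH_q(\cB,M)
\]
as comodules, for every Hopf bimodule $M$ that is symmetric over $\cZ$. For an algebraic group that is not smooth, the spectral sequence fails to degenerate for some extension.

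Finally, we consider the descent isomorphisms
\[
\HH_*(\cB)\cong\HH_*(\cA)^{\coH}\qquad\text{and}\qquad\HC_*(\cB)\cong\HC_*(\cA)^{\coH}.
\]
For a finite group $G$ they go back to Weibel and Geller \cite{WG} in the commutative case and to Lorenz \cite{Lo2} in general. For cyclic homology, \cite{WG} works over $\mathbb{Q}$ and \cite{Lo2} assumes that $|G|$ is invertible. In \cite[Theorems 3.6 and 3.13]{MS} both isomorphisms are proved when $\dim\cH$ is finite and nonzero in $\K$. By Theorem \ref{te:descent}, each of them holds for all centrally $\cH$-Galois extensions exactly when $\Tor_n^{\cH}(\K,\K)=0$ for $n>0$. This includes all finite groups in all characteristics. In characteristic $\ell$ we replace averaging over the group by the action of the $\ell$-th powers of central elements on cyclic homology. The additive map $z\mapsto[z^{\ot \ell}]$ that we use for this is familiar from the noncommutative Cartier isomorphism \cite{Ka}.

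\section{Preliminaries}

\begin{noname}
Throughout, $\K$ is a field and $\cH$ is a Hopf algebra over $\K$, with counit $\varepsilon$ and antipode $S$. We write $\Delta(h)=h_{(1)}\ot h_{(2)}$ and $\rho(m)=m\lv0\ot m\lv1$, omitting the summation sign. Comodules are right comodules, except that $V$ always denotes a left comodule.

Let $\cA$ be an $\cH$-comodule algebra and let $\cB:=\cA^{\coH}$. We denote by $\cZ_0$ the algebra of elements of $\cB$ that are central in $\cA$. A \emph{Hopf bimodule} is an $\cA$-bimodule $M$ with an $\cH$-coaction satisfying $\rho(ama')=\rho(a)\rho(m)\rho(a')$. The extension $\cB\subseteq\cA$ is \emph{$\cH$-Galois} if
\[
\beta:\cA\ot_{\cB}\cA\to\cA\ot\cH,\qquad \beta(a\ot a')=aa'\lv0\ot a'\lv1,
\]
is bijective. We then put $\kappa^1(h)\ot\kappa^2(h):=\beta^{-1}(1\ot h)$. The Ulbrich-Miyashita action of $\cH$ on $\HH_0(\cB,M)$ is
\begin{equation}\label{eq:UM}
h\cdot[m]=[\kappa^2(h)\,m\,\kappa^1(h)].
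\end{equation}
\end{noname}

\begin{noname}
The Hochschild complex is $C_n(\cA,M)=M\ot\cA^{\ot n}$, with differential $b=\sum(-1)^id_i$. The face $d_0$ forms the product $ma^1$ and the face $d_n$ forms $a^nm$. Let $\pi:\cH\to\CH=\cH/[\cH,\cH]$ be the projection. It is a coalgebra map with $\pi(hk)=\pi(kh)$, and we use it to view $\cH$-comodules as $\CH$-comodules. For a Hopf bimodule $M$ we give $C_n(\cA,M)$ the $\cH$-coaction
\begin{equation}\label{eq:coaction}
m\ot a^1\ot\dots\ot a^n\mapsto m\lv0\ot a^1\lv0\ot\dots\ot a^n\lv0\ot a^1\lv1\cdots a^n\lv1m\lv1 .
\end{equation}
The faces $d_1,\dots,d_n$ are $\cH$-colinear, while $d_0$ is $\CH$-colinear. The resulting $\CH$-coaction on $\HH_*(\cA,M)$ is the one used in \cite{St2,MS}.

On $C_*(\cB,M)$ the Hopf algebra coacts through $M$ alone. If $V$ is an injective $\CH$-comodule, then $(-)\sqC V$ is exact, so
\begin{equation}\label{eq:cotensor}
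\HH_*(\cB,M)\sqC V\cong\HH_*(\cB,M\sqC V).
\end{equation}
\end{noname}

\begin{noname}\label{nn:AYD}
An \emph{anti-Yetter-Drinfeld module} (AYD module) is a left $\cH$-module and $\cH$-comodule $N$ such that
\[
\rho(hn)=h_{(2)}n\lv0\ot h_{(3)}n\lv1S(h_{(1)}).
\]
For a comodule $W$, the free module $\sG W:=\cH\ot W$ is an AYD module with respect to
\[
\rho(h\ot w)=h_{(2)}\ot w\lv0\ot h_{(3)}w\lv1S(h_{(1)}).
\]
The functor $\sG$ is exact. The AYD condition on $N$ says that the action $\sG N\to N$ is colinear. Consequently, an $\cH$-linear map $f:\sG W\to N$ is colinear as soon as $w\mapsto f(1\ot w)$ is so.

The $\CH$-coaction on $\sG W$ is given by
\begin{equation}\label{eq:GW}
h\ot w\mapsto h_{(2)}\ot w\lv0\ot\pi\big(w\lv1S(h_{(1)})h_{(3)}\big).
\end{equation}
In particular, $\varepsilon\ot\Id:\sG W\to W$ is $\CH$-colinear.
\end{noname}

\begin{noname}\label{nn:R}
For an arbitrary antipode we define
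\[
\RH:=\{r\in\cH\mid r_{(2)}\ot S(r_{(1)})r_{(3)}=r\ot1\}.
\]
This is a subalgebra of $\cH$. By \eqref{eq:GW}, the subspace $\RH\ot W$ is a $\CH$-subcomodule of $\sG W$, on which $\CH$ coacts through $W$ alone. Hence $\RH$ acts by $\CH$-colinear maps on every AYD module $N$, and so it acts on $N\sqC V$.

If $S^2=\Id$, then $\RH$ is the algebra of cocommutative elements, as in \cite{MS}. Indeed, for a cocommutative $r$ the tensor $r_{(1)}\ot r_{(2)}\ot r_{(3)}$ is cyclically invariant, so
\[
r_{(2)}\ot S(r_{(1)})r_{(3)}=r_{(3)}\ot S(r_{(2)})r_{(1)}=r\ot1.
\]
Conversely, for $r\in\RH$ we have $r_{(2)}\ot r_{(3)}\ot S(r_{(1)})r_{(4)}=r_{(1)}\ot r_{(2)}\ot1$. Multiplying the first factor into the third gives $r_{(1)}\ot r_{(2)}=r_{(2)}\ot r_{(1)}$.
\end{noname}

\begin{lemma}\label{le:bar}
Let $N$ be an AYD module.
\begin{enumerate}
\item The bar complex $\sG^pN=\cH^{\ot p}\ot N$, $p\geq0$, is a complex of $\CH$-comodules. Thus $\Tor_*^{\cH}(\K,N)$ is a $\CH$-comodule, naturally in $N$.
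\item If $N=\sG W$, then $\varepsilon\ot\Id$ is a $\CH$-colinear quasi-isomorphism from this complex to $W$.
\item If \eqref{eq:cond} holds and $V$ is injective, then there are natural isomorphisms
\[
\Tor_*^{\RH}(\K,N\sqC V)\cong\Tor_*^{\cH}(\K,N)\sqC V.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The zeroth face of the bar complex is $\varepsilon\ot\Id:\sG(\sG^{p-1}N)\to\sG^{p-1}N$. For $1\le i\le p$, the $i$-th face is obtained by applying $\sG^{i-1}$ to the action of $\cH$ on the AYD module $\sG^{p-i}N$. All these maps are $\CH$-colinear by \S\ref{nn:AYD}. This proves (1). Part (2) follows because $\sG W$ is a free module.

For (3), note that the bar complex $\RH^{\ot *}\ot\cH$ consists of free right $\cH$-modules and has homology $\Tor_*^{\RH}(\K,\cH)$. By \eqref{eq:cond} it is a resolution of $\K$. Its inclusion in $\cH^{\ot*}\ot\cH$ is therefore an $\cH$-linear homotopy equivalence. Tensoring with $N$ over $\cH$, we find that $\RH^{\ot*}\ot N\to\cH^{\ot*}\ot N$ is a quasi-isomorphism. By \S\ref{nn:R}, applied repeatedly, it is $\CH$-colinear when $\CH$ coacts on the source through $N$ alone. Now apply the exact functor $(-)\sqC V$.
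\end{proof}

\section{The spectral sequence}

We first construct a spectral sequence for an arbitrary comodule algebra. The Galois condition will be used only to identify its second page.

\begin{noname}\label{nn:X}
Let $\cA$ be an $\cH$-comodule algebra and let $M$ be an $\cA$-bimodule. We make $\cH\ot M$ into an $\cA$-bimodule by
\[
a\,(h\ot m)\,a':=ha'\lv1\ot ama'\lv0 .
\]
Set $X_*(\cA,M):=C_*(\cA,\cH\ot M)$, and call its homology $\HH^{\cH}_*(\cA,M)$ the \emph{equivariant Hochschild homology}. Left multiplication on the factor $\cH$ makes $X_*(\cA,M)$ a complex of $\cH$-modules. We have chain maps
\[
C_*(\cB,M)\xrightarrow{\ \iota\ }X_*(\cA,M)\xrightarrow{\ \varepsilon\ot\Id\ }C_*(\cA,M),\qquad\iota(c)=1\ot c,
\]
whose composite is the inclusion. If $M$ is a Hopf bimodule, we identify $X_n(\cA,M)$ with the AYD module $\sG\,C_n(\cA,M)$, using \eqref{eq:coaction}. Then $\iota$ is $\cH$-colinear. The algebra $\cZ_0$ acts on all three complexes through $M$, and commutes with the other structures.
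\end{noname}

\begin{lemma}\label{le:X}
If $M$ is a Hopf bimodule, then $X_*(\cA,M)$ is a complex of AYD modules.
\end{lemma}

\begin{proof}
For $i>0$ the face $d_i$ is obtained by applying $\sG$ to a colinear map. The face $d_0$ is $\cH$-linear, so by \S\ref{nn:AYD} it suffices to test its colinearity on $x=1\ot m\ot a\ot y$, where $y\in\cA^{\ot(n-1)}$ carries the diagonal coaction. We have $d_0(x)=a\lv1\ot ma\lv0\ot y$. Hence
\begin{align*}
\rho(d_0x)&=a\lv3\ot m\lv0a\lv0\ot y\lv0\ot a\lv4\,y\lv1m\lv1a\lv1S(a\lv2)\\
&=a\lv1\ot m\lv0a\lv0\ot y\lv0\ot a\lv2\,y\lv1m\lv1 ,
\end{align*}
and the last expression is $(d_0\ot\Id)\rho(x)$.
\end{proof}

\begin{proposition}\label{pr:general}
For every $\cH$-comodule algebra $\cA$ and every Hopf bimodule $M$ there is a natural first quadrant spectral sequence of $\CH$-comodules and $\cZ_0$-modules
\[
E^1_{p,q}=\sG^p\,\HH_q^{\cH}(\cA,M),\qquad E^2_{p,q}=\Tor_p^{\cH}(\K,\HH_q^{\cH}(\cA,M))\Longrightarrow\HH_{p+q}(\cA,M).
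\]
\end{proposition}

\begin{proof}
By Lemmas \ref{le:bar} and \ref{le:X}, the bar complexes of the modules $X_q(\cA,M)$ form a double complex of $\CH$-comodules and $\cZ_0$-modules
\begin{equation}\label{eq:D}
D_{p,q}(\cA,M):=\sG^pX_q(\cA,M)=\cH^{\ot(p+1)}\ot M\ot\cA^{\ot q}.
\end{equation}
By Lemma \ref{le:bar}(2), the $q$-th row is a resolution of $C_q(\cA,M)$. So $\varepsilon\ot\Id$ induces a colinear and $\cZ_0$-linear quasi-isomorphism from the total complex to $C_*(\cA,M)$. Since $\sG$ is exact, the filtration by $p$ has the stated first and second pages.
\end{proof}

\begin{proposition}\label{pr:iota}
Let $\cB\subseteq\cA$ be $\cH$-Galois. The map $\iota_*:\HH_*(\cB,M)\to\HH_*^{\cH}(\cA,M)$ is bijective for every $\cA$-bimodule $M$ if and only if \eqref{eq:TI} holds. In this case the action of $\cH$ transported to $\HH_*(\cB,M)$ is the unique extension of \eqref{eq:UM} by morphisms of $\delta$-functors.
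\end{proposition}

\begin{proof}
Applying $M\ot_{\cA}(-)$ to $\beta$, we get an isomorphism of $\cA$-bimodules
\[
M\ot_{\cB}\cA\to\cH\ot M,\qquad m\ot a\mapsto a\lv1\ot ma\lv0,
\]
with inverse $h\ot m\mapsto m\kappa^1(h)\ot\kappa^2(h)$. Furthermore, $[m\ot a]\mapsto[am]$ is an isomorphism from $\HH_0(\cA,M\ot_{\cB}\cA)$ to $\HH_0(\cB,M)$. It follows that $\iota_0$ is bijective, with inverse
\[
[h\ot m]\mapsto[\kappa^2(h)m\kappa^1(h)].
\]
In particular, the transported action in degree zero is \eqref{eq:UM}.

Both $\HH_*(\cB,-)$ and $\HH_*^{\cH}(\cA,-)$ are homological $\delta$-functors on $\cA$-bimodules, and $\iota_*$ is a morphism between them. Let $M=\cA\ot E\ot\cA$ be a free bimodule. Then $\cH\ot M$ has the form $\cA\ot Y$, where $\cA$ acts from the left on the first factor and $Y$ is a right $\cA$-module. Hence, for $n>0$,
\[
\HH_n^{\cH}(\cA,M)=\Tor_n^{\cA}(Y,\cA)=0,\qquad\HH_n(\cB,M)=E\ot\Tor_n^{\cB}(\cA,\cA).
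\]
So \eqref{eq:TI} is necessary. If it holds, then both $\delta$-functors vanish on free bimodules in positive degrees. Dimension shifting now gives the bijectivity of $\iota_*$ and the uniqueness of the extended action.
\end{proof}

By this uniqueness, our action agrees with those of \cite{St1,MS} whenever they are defined. Note also that $\HH_*(\cB,M)$ is an AYD module for every Hopf bimodule $M$, because $\iota$ is colinear. For faithfully flat extensions and bijective $S$ this is \cite[Proposition 2.12]{MS}.

\begin{theorem}\label{te:main}
Let $\cH$ be any Hopf algebra and let $\cB\subseteq\cA$ be an $\cH$-Galois extension such that $\Tor_n^{\cB}(\cA,\cA)=0$ for $n>0$. For every Hopf bimodule $M$ there is a natural first quadrant spectral sequence of $\CH$-comodules and $\cZ_0$-modules
\[
E^2_{p,q}=\Tor_p^{\cH}(\K,\HH_q(\cB,M))\Longrightarrow\HH_{p+q}(\cA,M).
\]
For every injective left $\CH$-comodule $V$ it induces a spectral sequence of $\cZ_0$-modules
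\begin{align*}
E^1_{p,q}&=\HH_q\big(\cB,(\sG^pM)\sqC V\big),\\
E^2_{p,q}&=\Tor_p^{\cH}(\K,\HH_q(\cB,M))\sqC V\Longrightarrow\HH_{p+q}(\cA,M)\sqC V .
\end{align*}
The edge map $\HH_q(\cB,M\sqC V)\to\HH_q(\cA,M)\sqC V$ is induced by the inclusion $\cB\subseteq\cA$.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{pr:general} and \ref{pr:iota}. For the second we apply the exact functor $(-)\sqC V$. To identify the first page, let $\cB$ act on $\sG^pM=\cH^{\ot p}\ot M$ through $M$. Then $\sG^pC_*(\cB,M)=C_*(\cB,\sG^pM)$ as complexes of comodules, and the isomorphism \eqref{eq:cotensor} applies to $\sG^pM$. The edge map is induced by $(\varepsilon\ot\Id)\circ\iota$.
\end{proof}

We can now decide when the second page has the form found in \cite{MS}.

\begin{theorem}\label{te:criterion}
For a Hopf algebra $\cH$ the following are equivalent.
\begin{enumerate}
\item $\RH^+\cH=\cH^+$ and $\Tor_n^{\RH}(\K,\cH)=0$ for $n>0$.
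\item For all $\cB\subseteq\cA$, $M$ and $V$ as in Theorem \ref{te:main}, there is a spectral sequence \eqref{eq:MS} whose edge map in degree zero is induced by the projection $\HH_0(\cB,M)\to\HH_0(\cA,M)$.
\item Such a spectral sequence exists for $\cB=\K$, $\cA=\cH$, $M=\cH\ot\cH$ and at least one injective $V\neq0$. Here $M$ has the outer bimodule structure and the diagonal coaction.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), Lemma \ref{le:bar}(3) and \eqref{eq:cotensor} identify the second page in Theorem \ref{te:main} with that of \eqref{eq:MS}. So (1) implies (2), which clearly implies (3).

Assume (3). The bimodule $M$ is free, so $\HH_n(\cA,M)=0$ for $n>0$. The map $[x\ot y]\mapsto yx$ identifies the $\CH$-comodule $\HH_0(\cA,M)$ with $\cH$. On the other hand, $\HH_*(\cB,M)$ is $M$ in degree zero, with the action $h\cdot(x\ot y)=h_{(2)}x\ot yS(h_{(1)})$. Consider the maps
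\[
M\xrightarrow{\ \lambda\ }\sG\cH\xrightarrow{\ \theta\ }\cH\ot\cH,\qquad
\lambda(x\ot y)=x_{(2)}\ot yx_{(1)},\quad\theta(h\ot a)=h_{(2)}\ot S(h_{(1)})h_{(3)}a.
\]
The map $\lambda$ is the Galois map up to flips, hence it is bijective. It is $\cH$-linear because $S(h_{(1)})h_{(2)}=\varepsilon(h)$. It is colinear because
\[
\rho\lambda(x\ot y)=x_{(4)}\ot y_{(1)}x_{(1)}\ot x_{(5)}y_{(2)}x_{(2)}S(x_{(3)})=x_{(2)}\ot y_{(1)}x_{(1)}\ot x_{(3)}y_{(2)}.
\]
Write $h\lv0\ot h\lv1:=h_{(2)}\ot S(h_{(1)})h_{(3)}$ for the adjoint coaction. Then $\theta(h\ot a)=h\lv0\ot h\lv1a$, so $\theta$ has the inverse $h\ot a\mapsto h\lv0\ot S(h\lv1)a$. On the target of $\theta$, let $\RH$ act on the first factor and let $\CH$ coact on the second. Then $\theta$ is $\RH$-linear by the definition of $\RH$. It is $\CH$-colinear by \eqref{eq:GW} and the trace property of $\pi$. Moreover, $(\varepsilon\ot\Id)\theta\lambda(x\ot y)=yx$.

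Put $W:=\cH\sqC V$. This space maps onto $\CH\sqC V=V$, so it is nonzero. We have shown that $M\sqC V\cong\cH\ot W$ as $\RH$-modules. The spectral sequence is concentrated in the row $q=0$, where
\[
E^2_{p,0}=\Tor_p^{\RH}(\K,\cH)\ot W.
\]
These terms must vanish for $p>0$. For $p=0$ the edge map is $\varepsilon\ot\Id:(\cH/\RH^+\cH)\ot W\to W$, and it must be bijective. Hence (1) holds.
\end{proof}

By an algebraic group we mean an affine group scheme of finite type over $\K$.

\begin{proposition}\label{pr:group}
Let $G$ be an algebraic group. Then $\cH=\cO(G)$ satisfies \eqref{eq:cond} if and only if the identity component $G^0$ is central in $G$.
\end{proposition}

\begin{proof}
Here $\RH$ is the algebra of conjugation invariant functions. Suppose that $\RH^+\cH=\cH^+$. Then $\cH=\K+\RH^+\cH$, and by iteration $\RH$ maps onto $\cH/(\cH^+)^n$ for every $n$. So conjugation is trivial on all these quotients. Since $\cO(G^0)$ embeds in their inverse limit, $G^0$ is central.

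Conversely, let $G^0$ be central and let $e\in\cH$ be the idempotent supported on $G^0$. Then $e\cH\subseteq\RH$ and $\varepsilon(e)=1$. Therefore $\Tor_*^{\RH}(\K,\cH)=\Tor_*^{e\cH}(\K,e\cH)=\K$.
\end{proof}

\begin{example}\label{ex:SL2}
Take $\cA=\cH=\cO(\mathrm{SL}_2)$ and $\cB=\K$. The algebra $\RH$ is the polynomial ring generated by the trace, so $\cH$ is flat over it. Thus the second condition in \eqref{eq:cond} holds and the first fails.

For $g\in\mathrm{SL}_2(\K)$, let $M_g$ be the comodule $\cH$ with the bimodule structure
\[
(a\cdot m\cdot a')(x)=a(gx)\,m(x)\,a'(x).
\]
It is a Hopf bimodule. By \eqref{eq:UM}, $h\in\cH$ acts on $M_g=\HH_0(\cB,M_g)$ as multiplication by the function $x\mapsto h(x^{-1}gx)$. Let $u\neq1$ be unipotent. Every $r\in\RH$ satisfies $r(u)=r(1)$. So the $\RH$-modules $\HH_*(\cB,M_u\sqH V)$ and $\HH_*(\cB,M_1\sqH V)$ coincide, for every $V$.

Nevertheless, $\HH_0(\cA,M_1)\sqH V=V$, whereas $\HH_*(\cA,M_u)=0$. Indeed, the latter is annihilated by all functions $a(ux)-a(x)$. These generate the unit ideal, since translation by $u$ has no fixed point.
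\end{example}

\begin{example}\label{ex:Lie}
The first condition in \eqref{eq:cond} does not imply the second, even if $S^2=\Id$. Let $\operatorname{char}\K=0$, let $\mathfrak g=\mathfrak{sl}_2\times\mathfrak{sl}_2$, and let $s$ exchange the factors. Put $U:=U(\mathfrak g)$. The algebra $\cH:=U\delta_1\times U\delta_s$, where $\delta_1,\delta_s$ are orthogonal central idempotents, is a Hopf algebra with
\[
\Delta(x\delta_f)=\textstyle\sum_{gh=f}x_{(1)}\delta_g\ot g(x_{(2)})\delta_h,\qquad S(x\delta_f)=f(S_Ux)\delta_f .
\]
Here $f,g,h\in\{1,s\}$, and $S^2=\Id$. An element $x\delta_1$ is cocommutative exactly when $s(x)=x$. Since $\delta_1\in\RH$ and $\varepsilon(\delta_1)=1$, we get $\Tor_*^{\RH}(\K,\cH)=\Tor_*^{U^s}(\K,U)$.

Let $\mathfrak k$ and $\mathfrak p$ be the eigenspaces of $s$ in $\mathfrak g$ for $1$ and $-1$. The generator $v=1\ot1$ of the right $U$-module $\K\ot_{U^s}U$ is killed by $\mathfrak k$ and by $\mathfrak p\mathfrak p$. From $\mathfrak k=[\mathfrak p,\mathfrak p]$ we obtain $v\mathfrak p\mathfrak k=0$. From $\mathfrak p=[\mathfrak p,\mathfrak k]$ we then obtain $v\mathfrak p=0$. So $\K\ot_{U^s}U=\K$, which is the first condition.

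If the second condition held too, then $\Tor_*^{U^s}(\K,\K)\to\Tor_*^U(\K,\K)$ would be bijective, and $s$ would act trivially on $\mathrm H_*(\mathfrak g,\K)$. But $s$ exchanges the two summands of $\mathrm H_3(\mathfrak g,\K)=\K\oplus\K$.
\end{example}

The last example of this section concerns condition \eqref{eq:TI}. It comes from the first two terms of Beilinson's resolution of the diagonal of projective space \cite{Be}.

\begin{example}\label{ex:nonflat}
Let $P\subseteq\mathrm{GL}_{d+1}$, $d\geq 1$, be the stabilizer of the first coordinate line, so that $\mathrm{GL}_{d+1}/P=\mathbb P^d$. Put $\cO:=\cO(\mathrm{GL}_{d+1})$ and let $\cH:=\cO(P)$ coact on it by right translations. The entries $x_0,\dots,x_d\in\cO$ of the first column satisfy $\rho(x_i)=x_i\ot\chi$, for a character $\chi$ of $P$. Let $L$ be their span. We make $\cA:=\mathrm M_2(\cO)$ into a comodule algebra by
\[
\rho(fe_{jk})=f\lv0e_{jk}\ot f\lv1\chi^{j-k}.
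\]
The spaces of sections of $\cO_{\mathbb P^d}$, $\cO_{\mathbb P^d}(1)$ and $\cO_{\mathbb P^d}(-1)$ are $\K$, $L$ and $0$. Hence $\cB=\K e_{11}\oplus\K e_{22}\oplus Le_{12}$. This path algebra has the projective bimodule resolution
\begin{equation}\label{eq:res}
0\to\cB e_{11}\ot L\ot e_{22}\cB\to(\cB e_{11}\ot e_{11}\cB)\oplus(\cB e_{22}\ot e_{22}\cB)\to\cB\to0.
\end{equation}

Write $x_i$ for $x_i\ot1$ and $y_i$ for $1\ot x_i$. By \eqref{eq:res}, $\Tor_*^{\cB}(\cA,\cA)$ is the homology of the direct sum, over $j,l\in\{1,2\}$, of the complexes
\begin{equation}\label{eq:two}
(\cO\ot\cO)^{d+1}\longrightarrow(\cO\ot\cO)n_1\oplus(\cO\ot\cO)n_2,\qquad n_k=e_{jk}\ot e_{kl},
\end{equation}
in which the $i$-th basis vector goes to $x_in_2-y_in_1$. The $x_i$ generate the unit ideal of $\cO$, so $n_2$ can be eliminated from the cokernel. This cokernel is then
\[
(\cO\ot\cO)/(x_iy_k-x_ky_i)_{i,k}=\cO(\mathrm{GL}_{d+1}\times_{\mathbb P^d}\mathrm{GL}_{d+1})\cong\cO\ot\cH.
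\]
The last isomorphism is the $(j,l)$-component of $\beta$, up to the unit $\chi^{1-l}$. So $\cB\subseteq\cA$ is $\cH$-Galois.

For $d=1$ the map \eqref{eq:two} is injective, so \eqref{eq:TI} holds and Theorem \ref{te:main} applies. Yet $\cA$ is not flat over $\cB$ on either side, because the multiplication maps $\cA e_{11}\ot L\to\cA e_{22}$ and $L\ot e_{22}\cA\to e_{11}\cA$ are not injective.

For $d=2$, we have $\HH_q(\cB,-)=0$ for $q>1$ by \eqref{eq:res}. Also $\Tor_p^{\cH}=0$ for $p>7$, as $P$ is smooth of dimension $7$. On the other hand, by Morita invariance and the Hochschild-Kostant-Rosenberg theorem, $\HH_9(\cA)\cong\Omega^9_{\cO}\neq0$. Thus no spectral sequence \eqref{eq:St} exists for $M=\cA$, whatever action of $\cH$ is put on $\HH_*(\cB,\cA)$. In particular, \eqref{eq:TI} cannot be omitted from Theorem \ref{te:main}.
\end{example}

\section{Centrally Hopf-Galois extensions}

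In this section $\cH$ is commutative, so $\CH=\cH$ and $S^2=\Id$. We use standard facts on algebraic groups and their quotients from \cite{DG}.

\begin{noname}\label{nn:central}
We call $\cB\subseteq\cA$ \emph{centrally $\cH$-Galois} if $\cA$ contains a central comodule subalgebra $\cZ$ such that $\cZ':=\cZ^{\coH}\subseteq\cZ$ is a faithfully flat $\cH$-Galois extension. In \cite{MS}, $\cZ$ is the whole center. A bimodule $M$ is \emph{symmetric} if $zm=mz$ for all $z\in\cZ$ and $m\in M$.

Let $_{\cZ}\mathfrak M^{\cH}$ be the category of $\cZ$-modules with a coaction for which the action is colinear. By Schneider's theorem \cite[Theorem I]{Sc}, $\cZ$ is an injective comodule, and $\cZ\ot_{\cZ'}N^{\coH}\cong N$ for every $N$ in $_{\cZ}\mathfrak M^{\cH}$. We record three consequences.
\begin{enumerate}
\item[(a)] We have $\cA\cong\cZ\ot_{\cZ'}\cB$. So $\cB\subseteq\cA$ is faithfully flat and $\cH$-Galois, by base change.
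\item[(b)] There is a colinear map $\varphi:\cH\to\cZ$ with $\varphi(1)=1$.
\item[(c)] Every $N$ in $_{\cZ}\mathfrak M^{\cH}$ is an injective comodule, being a retract of $\cZ\ot N$. Hence short exact sequences in $_{\cZ}\mathfrak M^{\cH}$ split as sequences of comodules, and $(-)\sqH V$ is exact on this category for \emph{every} $V$.
\end{enumerate}

The trivial module $\K$ is an AYD module, so $T_p:=\Tor_p^{\cH}(\K,\K)$ is a comodule. In particular, $T_1$ is $\fm=\cH^+/(\cH^+)^2$ with the adjoint coaction.
\end{noname}

The next lemma is \cite[Proposition 3.5]{MS}. We give a direct proof in our setting.

\begin{lemma}\label{le:trivial}
Let $\cB\subseteq\cA$ be centrally $\cH$-Galois and let $M$ be symmetric. Then $\cH$ acts on $\HH_*(\cB,M)$ through $\varepsilon$.
\end{lemma}

\begin{proof}
Given $h\in\cH$, choose $z_i,z_i'\in\cZ$ with $\sum z_i\,\rho(z_i')=1\ot h$. Then $\sum z_iz_i'=\varepsilon(h)$. In the bimodule $\cH\ot M$ we have $\sum z_i(k\ot m)z_i'=hk\ot m$. The left and the right multiplication by a central element induce the same map on Hochschild homology. So $h$ acts on $\HH_*(\cA,\cH\ot M)$ as $\sum z_iz_i'$.
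\end{proof}

\begin{theorem}\label{te:split}
Let $\cB\subseteq\cA$ be centrally $\cH$-Galois and let $M$ be a symmetric Hopf bimodule.
\begin{enumerate}
\item There is a spectral sequence in $_{\cZ}\mathfrak M^{\cH}$
\begin{equation}\label{eq:central}
E^2_{p,q}=T_p\ot\HH_q(\cB,M)\Longrightarrow\HH_{p+q}(\cA,M).
\end{equation}
\item If $\cH$ is geometrically reduced, then \eqref{eq:central} degenerates at $E^2$, and
\[
\HH_n(\cA,M)\cong\textstyle\bigoplus_{p+q=n}\Lambda^p\fm\ot\HH_q(\cB,M)
\]
in $_{\cZ}\mathfrak M^{\cH}$. For every left $\cH$-comodule $V$ we then have
\[
\HH_n(\cA,M)\sqH V\cong\textstyle\bigoplus_{p+q=n}\HH_q\big(\cB,(\Lambda^p\fm\ot M)\sqH V\big).
\]
\item If $\cH$ is finitely generated and not geometrically reduced, then there is a centrally $\cH$-Galois extension for which \eqref{eq:central}, with $M=\cA$, does not degenerate at $E^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
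(1) Since $\cH$ is commutative, the comodule $D_{p,q}(\cA,M)$ in \eqref{eq:D} is the tensor product of $M$, of $q$ copies of $\cA$, and of $p+1$ copies of $\cH$ with the adjoint coaction. Letting $\cZ$ act through $M$, we get a double complex in $_{\cZ}\mathfrak M^{\cH}$. By Lemma \ref{le:trivial}, the bar complex of $\HH_q(\cB,M)$ is the tensor product of the bar complex of $\K$ with $\HH_q(\cB,M)$. So (1) follows from Theorem \ref{te:main}.

(2) The algebra $\cH$ is a directed union of smooth Hopf subalgebras, whose local rings at the identity are regular. Hence the shuffle product identifies $T_*$ with $\Lambda^*\fm$.

Multiplication of corresponding tensor factors makes $D(\cZ,\cZ)$ a bisimplicial commutative algebra and $D(\cA,M)$ a bisimplicial module over it. Compatibility with the faces holds because $\cH$ is commutative, $\cZ$ is central and $M$ is symmetric. Applying the shuffle map in both directions, we obtain a colinear map of double complexes
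\[
D(\cZ,\cZ)\ot D(\cA,M)\to D(\cA,M).
\]
It gives a pairing of spectral sequences that satisfies the Leibniz rule. On the abutments, it is the shuffle action of $\HH_*(\cZ)$ on $\HH_*(\cA,M)$. On the second page, the subspace $T_*\ot1$ of $E^2_{*,0}(\cZ,\cZ)=T_*\ot\cZ$ acts through the product of $T_*$.

All differentials $d^r$, $r\geq 2$, vanish on $E^r_{1,0}(\cZ,\cZ)$ and on $E^r_{0,*}(\cA,M)$, for reasons of degree. Since $T_*$ is generated by $T_1$, the Leibniz rule shows that \eqref{eq:central} degenerates.

The edge map $\HH_1(\cZ)\to E^2_{1,0}(\cZ,\cZ)=\fm\ot\cZ$ is a surjection in $_{\cZ}\mathfrak M^{\cH}$. By \S\ref{nn:central}(c) we can lift $x\mapsto x\ot1$ to a colinear map $\omega:\fm\to\HH_1(\cZ)$. Geometrically, $\omega$ is a connection form on the torsor $\operatorname{Spec}\cZ$. Let $j:\HH_*(\cB,M)\to\HH_*(\cA,M)$ be the canonical map. The shuffle product is alternating on $\HH_1(\cZ)$, so the formula
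\[
\Phi(x_1\wedge\dots\wedge x_p\ot y):=\omega(x_1)\cdots\omega(x_p)\,j(y)
\]
defines a morphism $\bigoplus_{p+q=n}\Lambda^p\fm\ot\HH_q(\cB,M)\to\HH_n(\cA,M)$ in $_{\cZ}\mathfrak M^{\cH}$. It sends the $p$-th summand into the $p$-th step of the filtration, and induces the identity of $E^2_{p,q}=E^\infty_{p,q}$. So $\Phi$ is bijective. The last formula in (2) follows from \S\ref{nn:central}(c), applied to the complexes $C_*(\cB,\Lambda^p\fm\ot M)$.

(3) Embed $G=\operatorname{Spec}\cH$ in some $\mathrm{GL}_N$ and choose a nonempty affine open subset of $\mathrm{GL}_N/G$. Its preimage is an affine open subset $\operatorname{Spec}\cZ$ of $\mathrm{GL}_N$, and $\cZ'\subseteq\cZ$ is faithfully flat and $\cH$-Galois. Take $\cA=M=\cZ$. As $\cZ$ is smooth, $\HH_n(\cZ)=0$ for $n>N^2$. The local ring of $G$ at the identity is not regular, so $T_p\neq0$ for every $p$, by Serre's criterion. Thus $E^2_{p,0}=T_p\ot\cZ$ is nonzero for every $p$, and the spectral sequence cannot degenerate.
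\end{proof}

We turn to cyclic homology. The difficulty is that $(-)^{\coH}$ need not be exact, and that $\cZ$ does not act on $\HC_*(\cA)$. In positive characteristic we shall use the Frobenius twist of $\cZ$ instead.

\begin{noname}
Suppose that $\operatorname{char}\K=\ell>0$. For a vector space $W$ let $W^{(1)}:=\K\ot_{\K}W$ be its base change along the Frobenius map, so that $\lambda\ot\mu w=\lambda\mu^\ell\ot w$. If $W$ is an $\cH$-comodule, we make $W^{(1)}$ an $\cH$-comodule by
\[
\lambda\ot w\mapsto(\lambda\ot w\lv0)\ot(w\lv1)^{\ell}.
\]
For $W=\cH$ this coaction is induced by the Hopf algebra map $F:\cH^{(1)}\to\cH$, $F(\lambda\ot h)=\lambda h^\ell$.
\end{noname}

\begin{lemma}\label{le:exact}
Suppose that $\cH^+=(\cH^+)^2$. If $\operatorname{char}\K=0$, then the functor $(-)^{\coH}$ is exact. If $\operatorname{char}\K=\ell>0$, then the functor $(\cH^{(1)}\ot-)^{\coH}$ is exact.
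\end{lemma}

\begin{proof}
We use Takeuchi's results \cite{Ta} that a commutative Hopf algebra is faithfully flat over each Hopf subalgebra $L$, and that $L$ is determined by the ideal generated by $L^+$.

In characteristic zero, an inclusion of finitely generated Hopf subalgebras of $\cH$ corresponds to a faithfully flat homomorphism of algebraic groups with smooth kernel. It is therefore surjective on Lie algebras. Passing to the limit, $L^+/(L^+)^2$ embeds in $\fm=0$ for every finitely generated Hopf subalgebra $L$. So each $L$ is the coordinate ring of a finite \'etale group, and is cosemisimple. Then $\cH$ is cosemisimple too.

Now let $\operatorname{char}\K=\ell$. We first show that $F$ is surjective. When $\cH$ is a separable algebra, $F$ is bijective and the whole statement is immediate. In general, let $Q$ be the quotient of $\cH$ by the ideal generated by $F(\cH^{(1)})^+$. Then $Q^+=(Q^+)^2$, and $x^\ell=0$ for all $x\in Q^+$. A finitely generated Hopf subalgebra $Q_1$ of $Q$ has height at most one. So $Q_1^*$ is the restricted enveloping algebra of $\mathfrak g_1=(Q_1^+/(Q_1^+)^2)^*$, see \cite[II, \S7]{DG}. If $Q_1\subseteq Q_2$ are two such subalgebras, then $Q_2^*\to Q_1^*$ is surjective. By the Poincar\'e-Birkhoff-Witt theorem, so is $\mathfrak g_2\to\mathfrak g_1$. Hence $Q_1^+/(Q_1^+)^2$ embeds in $Q^+/(Q^+)^2=0$, and $Q_1=\K$. Thus $Q=\K$, which gives $F(\cH^{(1)})=\cH$.

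Let $L$ be a finitely generated Hopf subalgebra of $\cH$ and put $L':=F(L^{(1)})$. An element $x$ in the kernel of $F$ satisfies $x^\ell=1\ot F(x)=0$. So $\operatorname{Spec}L'$ is a closed subgroup of $\operatorname{Spec}L^{(1)}$ of the same dimension. The quotient is a finite scheme, and in particular it is affine. Therefore $L^{(1)}$ is a faithfully flat $L'$-Galois extension of its coinvariants. By \S\ref{nn:central}(c), the functor $(L^{(1)}\ot-)^{\mathrm{co}L'}$ is exact on $L'$-comodules.

Since $F$ is surjective, $\cH$ is the directed union of the subalgebras $L'$. A finite-dimensional $\cH$-comodule $W$ is thus an $L'$-comodule for all large $L$, and
\[
(\cH^{(1)}\ot W)^{\coH}=\textstyle\bigcup_L(L^{(1)}\ot W)^{\mathrm{co}L'}.
\]
This proves exactness on finite-dimensional comodules. The general case follows by taking directed unions.
\end{proof}

\begin{noname}\label{nn:product}
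We recall the product that we need in cyclic homology. For an algebra $P$, let $\overline C(P)$ be its normalized Hochschild complex, let $B$ be Connes' operator, and let $u$ be a variable of degree $-2$. Cyclic homology is the homology of
\[
\CC(P):=\overline C(P)\ot\big(\K[u,u^{-1}]/u\K[u]\big)
\]
for the differential $b+uB$. Multiplication by $u$ is surjective on $\CC(P)$, with kernel $\overline C(P)$. The associated long exact sequence is Connes' sequence
\[
\mathcal E(P):\qquad\cdots\to\HH_n(P)\to\HC_n(P)\to\HC_{n-2}(P)\to\HH_{n-1}(P)\to\cdots.
\]
The shuffle map $\mathrm{sh}$ and the cyclic shuffle map $\mathrm{sh}'$ define a natural $\K[u]$-bilinear chain map
\begin{equation}\label{eq:product}
\mathrm{sh}+u\,\mathrm{sh}':\overline C(P)[u]\ot\CC(P')\to\CC(P\ot P'),
\end{equation}
see \cite{HJ} and \cite[\S4.3]{L}. All the operators above are signed sums of maps that permute tensor factors, multiply them or insert units. As $\cH$ is commutative, they are colinear when $P$ and $P'$ are comodule algebras. In particular, $\mathcal E(\cA)$ is an exact sequence of comodules.
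\end{noname}

\begin{proposition}\label{pr:Frobenius}
Let $\operatorname{char}\K=\ell>0$ and let $\cB\subseteq\cA$ be centrally $\cH$-Galois. There is a colinear map of complexes
\[
\mu:\cZ^{(1)}\ot\mathcal E(\cA)\to\mathcal E(\cA)
\]
such that $1\ot z\in\cZ^{(1)}$ acts on the terms $\HH_n(\cA)$ as multiplication by $z^\ell$.
\end{proposition}

\begin{proof}
Let $P$ be the tensor algebra of the comodule $\cZ$, graded by word length, and let $f:P\to\cZ$ be the canonical morphism of comodule algebras. Let $Y$ be the part of $(\overline C(P)[u],b+uB)$ of word length $\ell$. It is a complex of comodules, and $Y_k=0$ for $k>\ell$.

Multiplication by $u$ on $Y$ gives an exact sequence
\[
\cdots\to\mathrm H_{k+2}(Y)\to\mathrm H_k(Y)\to\HH_k(P)_\ell\to\mathrm H_{k+1}(Y)\to\cdots .
\]
Since $P$ is a tensor algebra, $\HH_k(P)=0$ for $k\geq2$. By descending induction, $\mathrm H_k(Y)=0$ for $k\geq2$. It follows that $\mathrm H_0(Y)$ and $\mathrm H_1(Y)$ embed in $\HH_0(P)_\ell$ and $\HH_1(P)_\ell$, and that
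\[
\mathrm H_0(Y)\cong\ker\big(B:\HH_0(P)_\ell\to\HH_1(P)_\ell\big)
\]
as comodules.

For $z\in\cZ$ the class $[z^{\ot\ell}]$ belongs to this kernel. Indeed, it is the image of $[t^\ell]\in\HH_0(\K[t])$, and $B[t^\ell]=\ell t^{\ell-1}dt=0$. In any algebra of characteristic $\ell$, the $\ell$-th power map is additive modulo commutators. So we get a linear map
\[
\gamma:\cZ^{(1)}\to\mathrm H_0(Y),\qquad\gamma(\lambda\ot z)=\lambda[z^{\ot\ell}].
\]
If $\rho(z)=\sum z_i\ot h_i$, the same additivity in $P\ot\cH$ gives $\rho[z^{\ot\ell}]=\sum[z_i^{\ot\ell}]\ot h_i^\ell$. Thus $\gamma$ is colinear.

Because $\cZ$ is central, $x\ot a\mapsto f(x)a$ is a morphism of comodule algebras $P\ot\cA\to\cA$. Composing it with \eqref{eq:product}, we obtain a colinear chain map $Y\ot\CC(\cA)\to\CC(\cA)$ that commutes with $u$. It restricts to the kernel $\overline C(\cA)$ of $u$, and so induces a colinear map of complexes
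\[
\mathrm H_0(Y)\ot\mathcal E(\cA)\to\mathcal E(\cA).
\]
On $\overline C(\cA)$ only the term $\mathrm{sh}$ and the constant coefficient of a cycle of $Y$ contribute. Hence a class with image $[x]\in\HH_0(P)$ acts on $\HH_*(\cA)$ as multiplication by $f(x)$. We define $\mu$ by composing with $\gamma$.
\end{proof}

\begin{theorem}\label{te:descent}
For a commutative Hopf algebra $\cH$ over any field $\K$ the following are equivalent.
\begin{enumerate}
\item $\Tor_n^{\cH}(\K,\K)=0$ for all $n>0$.
\item For every centrally $\cH$-Galois extension $\cB\subseteq\cA$, every symmetric Hopf bimodule $M$ and every left $\cH$-comodule $V$, the canonical map
\[
\HH_*(\cB,M\sqH V)\to\HH_*(\cA,M)\sqH V
\]
is bijective.
\item For every centrally $\cH$-Galois extension $\cB\subseteq\cA$, the canonical map
\[
\HC_*(\cB)\to\HC_*(\cA)^{\coH}
\]
is bijective.
\end{enumerate}
If $\cH$ is finitely generated, these conditions hold if and only if $\cH$ is a separable algebra.
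\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The spectral sequence \eqref{eq:central} is concentrated in the column $p=0$. So $\HH_*(\cB,M)\to\HH_*(\cA,M)$ is an isomorphism of comodules. Now use \S\ref{nn:central}(c).

$(2)\Rightarrow(1)$. For the extension $\K\subseteq\cH$, the spectral sequence \eqref{eq:central} gives $\HH_n(\cH)\cong T_n\ot\cH$. Therefore
\begin{equation}\label{eq:HHH}
\HH_n(\cH)^{\coH}\cong T_n
\end{equation}
as vector spaces. By (2), with $M=\cH$ and $V=\K$, this space is $\HH_n(\K)$, which vanishes for $n>0$.

$(1)\Rightarrow(3)$. We claim that the complex $\mathcal E(\cA)^{\coH}$ is exact. Since $T_1=0$, Lemma \ref{le:exact} applies, and in characteristic zero it proves the claim. In characteristic $\ell$, take $\varphi$ as in \S\ref{nn:central}(b) and consider the colinear maps of complexes
\[
\mathcal E(\cA)\xrightarrow{\ 1\ot(-)\ }\cH^{(1)}\ot\mathcal E(\cA)\xrightarrow{\ \varphi^{(1)}\ot\Id\ }\cZ^{(1)}\ot\mathcal E(\cA)\xrightarrow{\ \mu\ }\mathcal E(\cA).
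\]
By Proposition \ref{pr:Frobenius}, the composite is the identity on the terms $\HH_n(\cA)$. By induction on $n$ and the five lemma, it is bijective on the terms $\HC_n(\cA)$. So $\mathcal E(\cA)^{\coH}$ is a direct summand of $(\cH^{(1)}\ot\mathcal E(\cA))^{\coH}$. The latter complex is exact by Lemma \ref{le:exact}, and the claim follows.

We conclude by the usual comparison of Connes' sequences, as in \cite[Theorem 3.13]{MS}. The map $\mathcal E(\cB)\to\mathcal E(\cA)^{\coH}$ is a morphism of exact sequences. It is bijective on the Hochschild terms, by (2) with $M=\cA$ and $V=\K$. Induction and the five lemma show that it is bijective on the cyclic terms.

$(3)\Rightarrow(1)$. For any algebra $P$, the part of $\HC_n(P[t])$ of degree one in $t$ is naturally isomorphic to $\HH_n(P)$. Indeed, the cyclic group of order $n+1$ permutes freely the $n+1$ possible positions of $t$. So in this degree, and in any characteristic, cyclic homology is computed by the quotient of $C_*(P[t],P[t])$ by the cyclic actions. This quotient is $C_*(P,Pt)$. Apply (3) to the extension $\K[t]\subseteq\cH[t]$, with $t$ coinvariant. We obtain $\HH_n(\K)\cong\HH_n(\cH)^{\coH}$, and (1) follows from \eqref{eq:HHH}.

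Finally, let $\cH$ be finitely generated. If $T_1=0$, then $\operatorname{Spec}\cH$ has zero Lie algebra, so it is \'etale and $\cH$ is separable. Conversely, over a separable algebra the module $\K$ is projective.
\end{proof}

\begin{corollary}\label{co:finite}
Let $G$ be a finite group of automorphisms of a $\K$-algebra $\cA$, and suppose that the center $\cZ$ of $\cA$ is a $G$-Galois extension of $\cZ^G$. Then
\[
\HC_*(\cA^G)\cong\HC_*(\cA)^G,
\]
whatever the characteristic of $\K$.
\end{corollary}

\begin{proof}
A $G$-Galois extension of commutative rings is faithfully flat, and the algebra $\cH=(\K G)^*$ is separable.
\end{proof}

\begin{remark}
Theorem \ref{te:descent} also applies to some infinite-dimensional Hopf algebras. One example is $\K[t^{1/\ell^\infty}]$ in characteristic $\ell$, with all the roots $t^{1/\ell^n}$ primitive. It is geometrically reduced and has $\fm=0$, so $T_n=\Lambda^n\fm=0$ for $n>0$.
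\end{remark}

\begin{remark}
Corollary \ref{co:finite} does not extend to arbitrary ground rings. Over $\mathbb Z$, let $\cA=\mathbb Z[x,(2x-1)^{-1}]$ with the involution $g(x)=1-x$. This action is Galois, since $x-g(x)$ is a unit. We have $g(x\,dx)=x\,dx-dx$, so the class of $x\,dx$ in $\HC_1(\cA)=\Omega^1_{\cA}/d\cA$ is invariant. If it came from $\HC_1(\cA^G)$, then some form $x\,dx-df$ would be invariant. This would give $f-g(f)-x=c$ with $c\in\cA\cap\mathbb Q=\mathbb Z$. Adding the conjugate equation yields $-1=2c$, which is impossible.
\end{remark}

\end{document}
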